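\documentclass[12pt]{amsart}
\numberwithin{equation}{section}

\newcommand\R{\mathbf R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{introtheorem}{Classification Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Isoparametric hypersurfaces]{A short proof of the Cecil--Chi--Jensen theorem on isoparametric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_1,m_2$ be the multiplicities of an isoparametric hypersurface $M$
with four principal curvatures in a sphere. Cecil, Chi and Jensen proved that
$M$ is of FKM-type if $m_2\geq 3m_1-1$, and later weakened the hypothesis to
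$m_2\geq 2m_1-1$. We derive the stronger theorem from M\"unzner's two
differential equations using only calculus and linear algebra. The fourth
derivative of the Cartan--M\"unzner polynomial gives a self-adjoint operator
on quadratic forms. One Rayleigh quotient and a maximum principle show that a
top eigenvector vanishes on a focal submanifold. Its square can be split off
from the polynomial, and induction on $m_1$ produces the Clifford system.
\end{abstract}

\maketitle

\section{Introduction}

A connected hypersurface $M$ of the unit sphere $S^n\subset\R^{n+1}$ is
\textit{isoparametric} when its principal curvatures are constant.
Cartan~\cite{Car} classified those for which the number $g$ of distinct
principal curvatures is at most three. M\"unzner~\cite{Mu} proved that the
only other possible values of $g$ are $4$ and $6$, and that $M$ always lies
in a level set of a homogeneous polynomial of degree $g$. When $g=4$, the
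multiplicities of the principal curvatures are $m_1,m_2,m_1,m_2$.

Ozeki and Takeuchi~\cite{OT} found the first inhomogeneous examples with
$g=4$. Ferus, Karcher and M\"unzner~\cite{FKM} generalized them as follows.
A \textit{Clifford system} is a family $P_0,\dots,P_m$ of symmetric operators
on $\R^{n+1}$ with $P_iP_j+P_jP_i=2\delta_{ij}I$. If $n>2m+1$ and $m\geq1$,
then the regular level sets in $S^n$ of
\begin{equation}\label{eq:fkm}
|z|^4-2\sum_{i=0}^{m}(P_iz\cdot z)^2
\end{equation}
are isoparametric with $g=4$. They are the tubes about the common zero set of
the forms $P_iz\cdot z$. These hypersurfaces, and their open subsets, are
said to be of \textit{FKM-type}.

Takagi~\cite{Ta} classified the hypersurfaces with $g=4$ and $m_1=1$, and
Ozeki and Takeuchi~\cite{OT} those with $m_1=2$. Stolz~\cite{St} determined
the possible multiplicities. In 2004, Cecil, Chi and Jensen~\cite{CCJ1} proved
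that $M$ is of FKM-type if $m_1=1$ or $m_2\geq 3m_1-1$. The published
version~\cite{CCJ2} of their paper has the following stronger result, of
which we give a new proof (see Theorem~\ref{th:main}).

\begin{introtheorem}
An isoparametric hypersurface of $S^n$ with $g=4$ is of FKM-type whenever its
multiplicities satisfy $m_2\geq 2m_1-1$. In particular, this holds if $m_1=1$
or if $m_2\geq 3m_1-1$.
\end{introtheorem}

The proof in~\cite{CCJ1,CCJ2} characterizes FKM-type by equations for a moving
frame, through a long calculation. It then verifies these equations by means
of Serre's criterion and a dimension estimate for certain complex varieties.
Chi gave a shorter proof of the characterization in~\cite{Chi1}. In~\cite{Chi2}
he simplified the verification, which there amounts to showing that the
components of the second fundamental form of a focal submanifold form a
regular sequence. Immervoll~\cite{Im2} gave a different proof, based on the
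isoparametric triple systems of Dorfmeister and Neher~\cite{DN}.

The proof below quotes one result about isoparametric hypersurfaces, the
existence of M\"unzner's polynomial. It does not use moving frames, the
fundamental forms of the focal submanifolds, the structure theory of triple
systems, commutative algebra, or topological restrictions on the
multiplicities.

Here is an outline. In Section~\ref{sec:focal} we write M\"unzner's polynomial
as $|z|^4-2G$. The quartic $G$ is nonnegative, and its zero set in $S^n$ is
the focal submanifold $M_+$ of codimension $m_1+1$. In Section~\ref{sec:quad}
we show that if $m_1<m_2$, then a nonzero quadratic form $p(z)=Pz\cdot z$
vanishing on $M_+$ can be scaled so that $P^2=I$. In Section~\ref{sec:red} we
show that $G-p^2$ then satisfies the same differential equations as $G$, with
multiplicities $(m_1-1,m_2+1)$. The inequality $m_2\geq 2m_1-1$ survives this
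change. The induction of Section~\ref{sec:class} therefore reduces the theorem
to finding a single quadratic form that vanishes on $M_+$.

That form is found in Section~\ref{sec:est}. The fourth derivative of $G$
defines a self-adjoint operator $T$ on quadratic forms. At a point of $M_+$,
the value of $T(A)$ is the sum of the values of $A$ at $m_1+1$ other points of
$M_+$. Hence an eigenvector with eigenvalue greater than $m_1+1$ vanishes on
$M_+$. Testing $T$ on the projection onto a normal space of the other focal
submanifold shows that $T$ has an eigenvalue greater than $(m_2+3)/2$. The
hypothesis of the theorem says exactly that $(m_2+3)/2\geq m_1+1$.

Several ingredients come from earlier work. The facts in
Section~\ref{sec:focal} are M\"unzner's. We prove them from the differential
equations because the induction needs them in the degenerate case $m_1=0$.
Quadratic forms vanishing on a focal submanifold were studied by
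Solomon~\cite{So}, who showed that they are Laplace eigenfunctions on the
hypersurfaces of the family, and by Ge and Tang~\cite{GT}, who used the
classification to decide when $G$ is a sum of squares. The idea of reaching
the Clifford system through such forms is Immervoll's~\cite{Im1,Im2}, and his
work is the closest to ours. He proved in~\cite{Im1} that if $m_1\leq m_2$ and
$M_+$ is cut out by a linear space of quadratic forms whose nonzero members
are nondegenerate, then this space is spanned by a Clifford system.
Section~\ref{sec:quad} is in the spirit of these papers. The tensor defining
$T$ is essentially the triple product of~\cite{DN}. To our knowledge, the
eigenvalue argument of Section~\ref{sec:est} and its combination with
induction on $m_1$ are new.

\section{The focal sets}\label{sec:focal}

Write $r=|z|$ for $z\in\R^{n+1}$. The symbols $\nabla$, $\Delta$ and $\Hess$
denote the Euclidean gradient, Laplacian and Hessian, the last regarded as a
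symmetric operator.

The result that we quote is the following theorem of
M\"unzner~\cite[I]{Mu} (see also~\cite[Chapter 3]{CR}). If $M\subset S^n$ is
isoparametric with $g=4$, then its multiplicities have the form
$m_1,m_2,m_1,m_2$, so that $n+1=2(m_1+m_2+1)$, and $M$ is an open subset of a
regular level set of $F|_{S^n}$, where $F$ is a homogeneous quartic polynomial
with
\begin{equation}\label{eq:cm}
|\nabla F|^2=16r^6,\qquad \Delta F=8(m_2-m_1)r^2 .
\end{equation}
Changing the sign of $F$ interchanges $m_1$ and $m_2$, so either multiplicity
may be called $m_1$.

Put $G=(r^4-F)/2$. Euler's identity gives $\nabla r^4\cdot\nabla F=16r^2F$,
and $\Delta r^4=4(k+2)r^2$ on a Euclidean space of dimension $k$.
Hence~\eqref{eq:cm} is equivalent to
\begin{equation}\label{eq:G}
|\nabla G|^2=16r^2G,\qquad \Delta G=8(m_1+1)r^2 .
\end{equation}

\begin{definition}
Let $m_1,m_2\geq0$ be integers and let $n+1=2(m_1+m_2+1)$. A
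\textit{quartic of type $(m_1,m_2)$} is a real homogeneous polynomial $G$ of
degree four on $\R^{n+1}$ that satisfies~\eqref{eq:G}. It is a
\textit{Clifford quartic} if $G(z)=\sum_{i=0}^{m_1}(P_iz\cdot z)^2$ for some
Clifford system $P_0,\dots,P_{m_1}$.
\end{definition}

From now on, $G$ is an arbitrary quartic of type $(m_1,m_2)$. Then
\[
\bar G=r^4-G
\]
is a quartic of type $(m_2,m_1)$, since it corresponds to $-F$. By the first
equation in~\eqref{eq:G}, both are nonnegative, so $0\leq G\leq r^4$. The
gradient of $f=G|_{S^n}$ on the sphere satisfies
\begin{equation}\label{eq:f}
|\grad f|^2=16f(1-f).
\end{equation}
Thus the only possible critical values of $f$ are $0$ and $1$. Neither $G$ nor
$\bar G$ is zero, because their Laplacians are not. Therefore $\min f=0$ and
$\max f=1$, and the \textit{focal sets}
\[
M_+=\{x\in S^n:G(x)=0\},\qquad M_-=\{y\in S^n:\bar G(y)=0\}
\]
are nonempty.

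\begin{lemma}\label{le:normal}
{\rm (a)} For $x\in M_+$, the operator $\Pi_x=\frac18\Hess G(x)$ is the
orthogonal projection onto a subspace $N_x\subset x^\perp$ of dimension
$m_1+1$.

{\rm (b)} If $x\in M_+$ and $e\in N_x$ is a unit vector, then
$G(sx+te)=4s^2t^2$ for all real $s,t$. In particular, $e\in M_+$ and
$(x\pm e)/\sqrt2\in M_-$.

{\rm (c)} Every $z\in S^n$ with $0<G(z)<1$ lies in the span of such a pair
$x,e$.
\end{lemma}

\begin{proof}
(a) Let $H=\Hess G(x)$. Since $G$ has a minimum at $x$, we have
$\nabla G(x)=0$. Evaluate the first equation in~\eqref{eq:G} at $x+tv$ and
compare the coefficients of $t^2$. This gives $|Hv|^2=8Hv\cdot v$ for all $v$,
so $H^2=8H$. Moreover $Hx=3\nabla G(x)=0$ and $\tr H=8(m_1+1)$.

(b) By (a), $G(x+te)=4t^2+at^3+bt^4$ for some $a$, where $b=G(e)\geq0$.
At $t=\pm1$ the inequality $G\leq r^4$ reads $4\pm a+b\leq4$. Hence $a=b=0$,
and the formula follows by homogeneity.

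(c) Where $0<f<1$, write $f=\sin^2 2\theta$ with $0<\theta<\pi/4$.
By~\eqref{eq:f}, $|\grad\theta|=1$, so the integral curves of $-\grad\theta$
are unit speed geodesics. The one starting at $z$ tends to a point $x\in M_+$
at time $\theta(z)$. Traversed backwards, it is $c(t)=\cos t\,x+\sin t\,e$ for
a unit vector $e\perp x$, and $G(c(t))=\sin^2 2t$ for $0\leq t\leq\theta(z)$.
Comparing the coefficients of $t^2$ gives $\Pi_xe\cdot e=1$, so $e\in N_x$.
\end{proof}

Geometrically, $N_x$ is the normal space of $M_+$ in $S^n$. Applying the lemma
to $\bar G$, we see that for $y\in M_-$ the operator
$\bar\Pi_y=\frac18\Hess\bar G(y)$ is the orthogonal projection onto a subspace
$\bar N_y\subset y^\perp$ of dimension $m_2+1$, and that
\begin{equation}\label{eq:dual}
w\in M_-,\qquad (y\pm w)/\sqrt2\in M_+
\end{equation}
for every unit vector $w\in\bar N_y$.

\section{Quadratic forms vanishing on a focal set}\label{sec:quad}

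Let $P$ be a symmetric operator on $\R^{n+1}$ and let $p(z)=Pz\cdot z$. We say
that $P$ \textit{vanishes on} a set if $p$ does.

\begin{lemma}\label{le:grad}
If $P$ vanishes on $M_+$, then
\begin{equation}\label{eq:grad}
\nabla G\cdot\nabla p=8r^2p .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are homogeneous quartics, and $\{0<f<1\}$ is a nonempty open subset
of $S^n$. By Lemma~\ref{le:normal}(c), it suffices to check~\eqref{eq:grad} at
the points $sx+te$ of Lemma~\ref{le:normal}(b). At such a point, the
projection of $\nabla G$ onto the span of $x$ and $e$ is $8st^2x+8s^2te$. Its
squared length is
\[
64s^2t^2(s^2+t^2)=16r^2G=|\nabla G|^2,
\]
so it equals $\nabla G$. Since $x,e\in M_+$, we have $p(sx+te)=cst$ for a
constant $c$. Thus
$\nabla G\cdot\nabla p=(8st^2)(ct)+(8s^2t)(cs)=8r^2p$.
\end{proof}

Let $\|P\|$ denote the largest absolute value of an eigenvalue of $P$.

\begin{proposition}\label{pr:inv}
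Suppose that $P$ vanishes on $M_+$ and that $\|P\|=1$. Let
$E_\pm=\ker(P\mp I)$ and $K=(E_+\oplus E_-)^\perp$.

{\rm (a)} Every unit vector $y\in E_\pm$ lies in $M_-$, and
$\bar N_y\subset E_\mp$.

{\rm (b)} If $m_1<m_2$, then $P^2=I$.

{\rm (c)} If $m_1=m_2$ and $P^2\neq I$, then $\dim E_\pm=m_2+1$ and $G=0$
on $K$.
\end{proposition}

\begin{proof}
For a unit vector $y\in E_\pm$ we have $\nabla p(y)=\pm2y$ and $p(y)=\pm1$.
Equation~\eqref{eq:grad} and Euler's identity give $G(y)=1$, so $y\in M_-$.
If $w\in\bar N_y$ is a unit vector, then by~\eqref{eq:dual}
\[
2p(y)+2p(w)=p(y+w)+p(y-w)=0.
\]
Hence $p(w)=\mp1$, and $w\in E_\mp$ because $\|P\|=1$. This proves (a).

At least one of $E_+$, $E_-$ is nonzero. By (a), both have dimension at least
$m_2+1$, and so $k=\dim K\leq 2m_1$. Let $z\in K$ and let $y$ be a unit vector
in $E_+$ or $E_-$. Then
\[
\Hess\bar G(z)\,y\cdot y=\Hess\bar G(y)\,z\cdot z=8\,\bar\Pi_yz\cdot z=0 .
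\]
The first equality holds because both sides equal
$\frac12D^4\bar G(y,y,z,z)$, and the last holds by (a). So the directions in
$E_+\oplus E_-$ contribute nothing to $\Delta\bar G(z)$. If $\Delta_K$ is the
Laplacian of $K$, it follows that $\Delta_K(\bar G|_K)=8(m_2+1)r^2$, and hence
\begin{equation}\label{eq:K}
\Delta_K(G|_K)=4(k+2)r^2-8(m_2+1)r^2=4(k-2m_2)r^2 .
\end{equation}

Now suppose that $m_1\leq m_2$ and $P^2\neq I$, so that
$0<k\leq2m_1\leq2m_2$. By~\eqref{eq:K}, $G|_K$ is superharmonic. It is
nonnegative and vanishes at the origin, so it is identically zero by the mean
value inequality. Then~\eqref{eq:K} gives $k=2m_2$. This forces $m_1=m_2$ and
$\dim E_\pm=m_2+1$, which proves (b) and (c).
\end{proof}

\section{Splitting off a square}\label{sec:red}

\begin{proposition}\label{pr:red}
Suppose that $P$ vanishes on $M_+$, that $P^2=I$, and that $\tr P=0$.

{\rm (a)} If $m_1=0$, then $G=p^2$, so $G$ is a Clifford quartic.

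{\rm (b)} If $m_1\geq1$, then $G'=G-p^2$ is a quartic of type $(m_1-1,m_2+1)$.
If $G'$ is a Clifford quartic, then so is $G$.
\end{proposition}

\begin{proof}
We have $|\nabla p|^2=4r^2$ and $\Delta p=0$. By~\eqref{eq:grad}, the
polynomial $G'=G-p^2$ satisfies
\begin{align*}
|\nabla G'|^2&=|\nabla G|^2-4p\,\nabla G\cdot\nabla p+4p^2|\nabla p|^2\\
&=16r^2G-32r^2p^2+16r^2p^2=16r^2G',\\
\Delta G'&=\Delta G-2|\nabla p|^2=8m_1r^2 .
\end{align*}
If $m_1=0$, then $G'$ is harmonic and nonnegative and vanishes at the origin,
so $G'=0$. If $m_1\geq1$, these equations say that $G'$ has type
$(m_1-1,m_2+1)$.

Suppose that $G'(z)=\sum_{i=1}^{m_1}(P_iz\cdot z)^2$ for a Clifford system
$P_1,\dots,P_{m_1}$. By Proposition~\ref{pr:inv}(a), $G=r^4=p^2$ on $E_+$ and
on $E_-$. So $G'$ vanishes on these two subspaces, and hence so does each
$P_i$. By polarization, $P_iE_\pm\subset E_\pm^\perp=E_\mp$, which means that
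$P_iP+PP_i=0$. Therefore $P,P_1,\dots,P_{m_1}$ is a Clifford system, and its
quartic is $p^2+G'=G$.
\end{proof}

The fact that a quartic with $m_1=0$ is a square is known; see, for example,
\cite[Lemma D.1]{Cui}.

\section{The classification}\label{sec:class}

To apply Proposition~\ref{pr:red} we need an operator that vanishes on $M_+$.
It is supplied by the following result.

\begin{proposition}\label{pr:exist}
If $G$ is a quartic of type $(m_1,m_2)$ with $m_2\geq2m_1-1$, then there is a
symmetric operator $P$ that vanishes on $M_+$ and has $\|P\|=1$ and $\tr P=0$.
\end{proposition}

Its proof, given in Section~\ref{sec:est}, depends only on
Section~\ref{sec:focal}. We first deduce the theorem.

\begin{theorem}[Classification]\label{th:main}
Let $G$ be a quartic of type $(m_1,m_2)$ with $m_2\geq2m_1-1$.

{\rm (a)} If $m_1<m_2$, then $G$ is a Clifford quartic.

{\rm (b)} If $m_1=m_2=1$, then $G$ or $\bar G$ is a Clifford quartic.

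\noindent Consequently, every isoparametric hypersurface of $S^n$ with $g=4$
and $m_2\geq2m_1-1$ is of FKM-type.
\end{theorem}

\begin{proof}
(a) We use induction on $m_1$. Take $P$ from Proposition~\ref{pr:exist}. By
Proposition~\ref{pr:inv}(b), $P^2=I$. If $m_1=0$, then
Proposition~\ref{pr:red}(a) applies. Otherwise $G-p^2$ has type
$(m_1-1,m_2+1)$, and this pair satisfies both inequalities. So $G-p^2$ is a
Clifford quartic by induction, and $G$ is one by Proposition~\ref{pr:red}(b).

(b) Here both $G$ and $\bar G$ have type $(1,1)$. Proposition~\ref{pr:exist}
gives traceless operators $P$ and $Q$ of norm one that vanish on $M_+$ and
$M_-$, respectively. Quartics of type $(0,2)$ are Clifford quartics by (a).
By Proposition~\ref{pr:red}(b), it is therefore enough to show that $P^2=I$ or
$Q^2=I$.

Suppose that neither holds. Let
\[
\R^6=E_+\oplus E_-\oplus K=\bar E_+\oplus\bar E_-\oplus\bar K
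\]
be the decompositions of Proposition~\ref{pr:inv} for $(G,P)$ and
$(\bar G,Q)$. By part (c) of that proposition, all six summands are planes,
$G=0$ on $K$, and $\bar G=0$ on $\bar K$.

Let $q(z)=Qz\cdot z$. Lemma~\ref{le:grad} gives
$\nabla\bar G\cdot\nabla q=8r^2q$. Differentiating this at a point $y\in M_-$,
where $\nabla\bar G$ and $q$ vanish, we get $\bar\Pi_yQy=Qy$, that is,
$Qy\in\bar N_y$. Hence $QE_\pm\subset E_\mp$ by Proposition~\ref{pr:inv}(a).
It follows that $Q$ preserves $K$ and that $\tr(Q|_K)=\tr Q=0$. So $K$ has an
orthonormal basis $x,e$ with $Qx=\mu x$ and $Qe=-\mu e$, where $0\leq\mu\leq1$.

If $\mu<1$, then $x\in K\cap\bar K$, so $G(x)=\bar G(x)=0$. This is impossible
because $G(x)+\bar G(x)=1$. If $\mu=1$, then $x\in\bar E_+$ and
$e\in\bar E_-$. Proposition~\ref{pr:inv}(a) for $(\bar G,Q)$ gives
$N_x\subset\bar E_-$, and equality holds since both are planes. Then
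$G(x+e)=4$ by Lemma~\ref{le:normal}(b), although $G=0$ on $K$. This proves (b).

Finally, let $M$ be an isoparametric hypersurface as in the statement. Since
$m_1\geq1$, either $m_1<m_2$ or $m_1=m_2=1$. Thus one of $F=r^4-2G$ and
$-F=r^4-2\bar G$ has the form~\eqref{eq:fkm}, and $M$ is of FKM-type.
\end{proof}

\section{The eigenvalue estimate}\label{sec:est}

Let $G$ be any quartic of type $(m_1,m_2)$. Let $\mathcal S$ be the space of
real symmetric matrices of order $n+1$, with the inner product
$\langle A,B\rangle=\tr(AB)$. For $z\in\R^{n+1}$, let $z\otimes z$ be the
matrix $(z_iz_j)$, so that $\langle A,z\otimes z\rangle=Az\cdot z$. The fourth
partial derivatives $G_{ijkl}$ of $G$ are constants, symmetric in all four
indices. Therefore
\[
T(A)_{ij}=\frac1{16}\sum_{k,l}G_{ijkl}A_{kl}
\]
defines a self-adjoint operator $T$ on $\mathcal S$. The second derivatives
$G_{ij}$ are quadratic forms, so $\sum_{k,l}G_{ijkl}z_kz_l=2G_{ij}(z)$. Also
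$T(I)=\frac1{16}\Hess(\Delta G)$. Hence
\begin{equation}\label{eq:T}
T(z\otimes z)=\tfrac18\Hess G(z),\qquad T(I)=(m_1+1)I .
\end{equation}

\begin{lemma}\label{le:max}
If $T(P)=\lambda P$ with $\lambda>m_1+1$, then $\tr P=0$ and $P$ vanishes on
$M_+$.
\end{lemma}

\begin{proof}
Since $T$ is self-adjoint and $\lambda\neq m_1+1$, we have
$\tr P=\langle P,I\rangle=0$. Let $p(z)=Pz\cdot z$, and choose $x\in M_+$ at
which $|p|$ takes its maximum over the compact set $M_+$. Let
$e_0,\dots,e_{m_1}$ be an orthonormal basis of $N_x$. By~\eqref{eq:T} and
Lemma~\ref{le:normal}(a),
\[
\lambda p(x)=\langle T(P),x\otimes x\rangle=\langle P,\Pi_x\rangle
=\sum_{a=0}^{m_1}p(e_a).
\]
Each $e_a$ lies in $M_+$ by Lemma~\ref{le:normal}(b). Therefore
$\lambda|p(x)|\leq(m_1+1)|p(x)|$, and so $p(x)=0$.
\end{proof}

\begin{lemma}\label{le:ray}
The largest eigenvalue of $T$ is greater than $(m_2+3)/2$.
\end{lemma}

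\begin{proof}
Fix $y\in M_-$, put $d=m_2+1$, and let $w_1,\dots,w_d$ be an orthonormal basis
of $\bar N_y$. We test $T$ on
\[
B=\bar\Pi_y=\sum_{\alpha=1}^d w_\alpha\otimes w_\alpha,
\qquad \langle B,B\rangle=d .
\]
At a unit vector $z$ we have
\begin{equation}\label{eq:r4}
\tfrac18\Hess(r^4)(z)=\tfrac12I+z\otimes z .
\end{equation}
By~\eqref{eq:dual}, $G=r^4$ on the subspace $\bar N_y$. At points of this
subspace, the two functions therefore have the same second derivatives in
directions tangent to it. Thus
\[
\langle T(B),B\rangle
=\frac18\sum_{\alpha,\beta}\Hess G(w_\alpha)\,w_\beta\cdot w_\beta
=\sum_{\alpha,\beta}\Bigl(\frac12+\delta_{\alpha\beta}\Bigr)
=\frac{d^2}2+d .
\]
The Rayleigh quotient of $B$ is $d/2+1=(m_2+3)/2$. So the largest eigenvalue
of $T$ is at least this number, and equality would make $B$ an eigenvector.

But $B$ is not an eigenvector. Indeed, $\langle B,y\otimes y\rangle=0$ because
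$y\perp\bar N_y$. On the other hand, \eqref{eq:T}, \eqref{eq:r4} and
$G=r^4-\bar G$ give $T(y\otimes y)=\frac12I+y\otimes y-B$, so that
\[
\langle T(B),y\otimes y\rangle
=\langle B,\tfrac12I+y\otimes y-B\rangle=-\frac d2\neq0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{pr:exist}}]
If $m_2\geq2m_1-1$, then $(m_2+3)/2\geq m_1+1$. By Lemma~\ref{le:ray}, $T$ has
an eigenvalue greater than $m_1+1$. Take a corresponding eigenvector $P$ with
$\|P\|=1$ and apply Lemma~\ref{le:max}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
For a Clifford quartic, the first equation in~\eqref{eq:T} gives
\[
T(A)=\sum_{i=0}^{m_1}\Bigl(\tfrac12\langle P_i,A\rangle P_i+P_iAP_i\Bigr).
\]
So $T$ acts on the span of the $P_i$ as multiplication by $m_2+2$, and its
eigenvalues on the orthogonal complement have absolute value at most $m_1+1$.
Thus, in Theorem~\ref{th:main}(a), the span of the Clifford system can be read
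off from $G$ as the top eigenspace of $T$.
\end{remark}

By Stolz's theorem~\cite{St}, the only multiplicities $m_1\leq m_2$ of
isoparametric hypersurfaces with $g=4$ that violate $m_2\geq2m_1-1$ are
$(2,2)$, $(3,4)$, $(4,5)$, $(6,9)$ and $(7,8)$. As Immervoll~\cite{Im2}
observes, each of these pairs has an example for which $G$ is not a Clifford
quartic, so Theorem~\ref{th:main}(a) extends to none of them. They are not
treated here. Their classification is due to Ozeki and Takeuchi~\cite{OT} for
$(2,2)$, and to Chi~\cite{Chi2,Chi3,Chi4} for the other four.

\end{document}
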